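# A short proof of the centralizer theorem for free group algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miasnikov proved that if an element of a free group algebra over a field $k$ is not supported on a cyclic subgroup, then its centralizer is the coordinate ring of a proper nonsingular curve with one $k$-point removed. Starting from that theorem, Miasnikov and Myasnikov showed that the curve is a line. We give one short, direct proof of both results. The same argument proves Bergman's centralizer theorem for free algebras.

## 1. Introduction

Let $k$ be any field and $F$ a free group of any rank.

**Theorem.** *Let $u\in kF\setminus k$, and let $C$ be its centralizer in $kF$.*

*(a) If $\operatorname{supp}u$ lies in a cyclic subgroup of $F$, then $C=k[r,r^{-1}]$ for some $r\in F\setminus\{1\}$.*

*(b) Otherwise $C=k[z]$ for some $z$ transcendental over $k$. In particular, $C$ is the affine coordinate ring of the complement of a $k$-point in a proper nonsingular curve over $k$, namely $\mathbb P^1_k\setminus\{\infty\}$.*

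**Previous work.** Bergman [1] proved that the centralizer of a non-scalar element of a free associative algebra is a polynomial ring. Part (a) and the last sentence of (b) are due to Miasnikov [5, Corollary 6.3 and Theorem 6.5]. To my knowledge, his is the only previous proof of this curve theorem. It uses:

- Cohn's theorem on centralizers in free power series rings;
- Bergman's theorem on integral closures in 2-firs;
- a long analysis of cancellation in homogeneous elements, with a lemma on tensors;
- a convex polytope argument to select a grading;
- a correspondence between degree functions and curves.

The stronger conclusion $C=k[z]$ is due to Miasnikov and Myasnikov [6]. They take the curve theorem as input and then study orders of poles on the curve.

**What is new.** The contribution here is the proof. It uses none of the five ingredients above and assumes no result of [5] or [6]. Finite generation, dimension one and integral closedness are not proved separately: they follow from $C=k[z]$.

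As in [6], we extend scalars to a copy of $\operatorname{Frac}C$, take a generator $a$ of the right ideal of the "generic point", and use Gauss's lemma. The main new step is the Lemma of Section 3, which shows that *$a$ can be chosen to commute with $u$*. Division by $a$ then gives the theorem by induction on leading words.

## 2. Standard facts

We use three textbook facts. The first two are also used in [5] and [6].

**(A)** The group $F$ has a total order invariant under left and right multiplication [7]. The centralizer in $F$ of any $g\neq1$ is infinite cyclic.

**(B)** For every field $K$, every right ideal of $KF$ is a free module (Cohn, Lewin; see [2, Corollary 7.11.8] and [4]). A short proof is recalled in the Appendix.

**(C)** Let $K/k$ be a field extension. By an *absolute value* we mean a non-archimedean real absolute value on $K$ that is trivial on $k$. If $t\in K$ is transcendental over $k$, then some absolute value has $|t|>1$. (Include $t$ in a transcendence basis, and extend $2^{\deg_t}$ from the resulting rational function field to its algebraic extension $K$; see [3, Chapter XII].)

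Nonzero elements algebraic over $k$ always have absolute value $1$. So (C) gives a form of Liouville's theorem:

**(L)** If $\gamma\in K$ has $|\gamma|\le1$ for every absolute value and $|\gamma|<1$ for at least one, then $\gamma=0$.

**Leading words.** Fix an order as in (A) and a field $K$. For $0\ne x\in KF$, put $\ell(x)=\max\operatorname{supp}x$. Call $x$ *monic* if the coefficient of $\ell(x)$ is $1$. Leading coefficients multiply, and
$$\ell(xy)=\ell(x)\ell(y).$$
The same holds for the reverse order. Hence:

- $KF$ is a domain;
- if $xy=1$, then $x$ and $y$ are scalar multiples of group elements;
- every $x\in KF\setminus K$ has $\ell(x)>1$ for at least one of the two orders, and so is transcendental over $K$.

**Gauss's lemma.** Given an absolute value on $K$ with residue field $\kappa$, put $|\sum x_g g|=\max_g|x_g|$. The elements with $|x|\le1$ form a ring, and reduction of coefficients maps it homomorphically to $\kappa F$. Since $\kappa F$ is a domain, $|x|=|y|=1$ implies $|xy|=1$. Scaling gives
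$$|xy|=|x|\,|y|\qquad(x,y\in KF).$$

## 3. The key lemma

**Lemma.** *Let $K/k$ be a field extension, let $t\in K$ be transcendental over $k$, and let $u,v\in kF$. Suppose that $a,b\in KF$ satisfy*
$$v-t=ab\qquad\text{and}\qquad ua\in aKF.$$
*Then there is $g\in\operatorname{supp}b$, with $g^{-1}\in\operatorname{supp}a$, such that $ag$ commutes with $u$.*

*Proof.* Choose an absolute value with $|t|>1$. Moving a scalar from $a$ to $b$, we may assume that $|a|=1$ and that some coefficient of $a$ equals $1$. Then $|b|=|v-t|=|t|$. We can therefore reduce the equation
$$a\cdot(-b/t)=1-v/t$$
to $\kappa F$, where its right side becomes $1$. So $a$ and $-b/t$ reduce to $g^{-1}$ and $g$ for some $g\in F$. Thus $g^{-1}\in\operatorname{supp}a$ and $g\in\operatorname{supp}b$, and $e=ag$ satisfies $|e-1|<1$.

Since $ue\in aKF=eKF$, there is $c\in KF$ with
$$ue-eu=ec.$$
Every absolute value $\|\cdot\|$ has $\|u\|\le1$, because $u$ has coefficients in $k$. Hence $\|e\|\,\|c\|\le\|e\|$, that is, $\|c\|\le1$. For the chosen absolute value,
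$$|c|=|ec|=|u(e-1)-(e-1)u|<1.$$
Applying (L) to each coefficient of $c$ gives $c=0$. ∎

## 4. Proof of the theorem

Subtracting a scalar from $u$ changes neither $C$ nor the subgroup generated by $\operatorname{supp}u$. So assume $1\notin\operatorname{supp}u$. For any order as in (A), the centralizer of $\ell(u)$ in $F$ is then an infinite cyclic group $\langle r\rangle$, where we take $r>1$. Commuting elements have commuting leading words, so
$$\ell(x)\in\langle r\rangle\qquad\text{for all }0\ne x\in C.\tag{1}$$

### Step 1. The cyclic case

If $\operatorname{supp}u$ lies in a cyclic subgroup, then it lies in $\langle r\rangle$, so $k[r,r^{-1}]\subseteq C$. Given $x\in C$, delete its terms supported in $\langle r\rangle$. What remains lies in $C$, and is zero by (1). This proves (a).

From now on, assume that $\operatorname{supp}u$ lies in no cyclic subgroup. Then
$$C\cap F=\{1\}.\tag{2}$$
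Indeed, conjugation by $g\in C\cap F$ permutes the finite set $\operatorname{supp}u$ and preserves its order, so it fixes that set pointwise. Thus the centralizer of $g$ in $F$ is not cyclic, and $g=1$.

### Step 2. $C$ is commutative

This step is a variant of [1, Proposition 2.1] that allows negative degrees. We use the familiar Poisson bracket argument.

For $0\ne x\in C$, define the degree $d(x)\in\mathbb Z$ by $\ell(x)=r^{d(x)}$. The degrees form a submonoid $S$ of $\mathbb Z$. Write $[x,y]=xy-yx$.

Suppose that $C$ is not commutative. For noncommuting $x,y\in C$, the integer $d([x,y])-d(x)-d(y)$ is at most $0$. Let $m$ be its largest value. For monic $x,y\in C$ of degrees $i,j$, put
$$B(i,j)=\text{the coefficient of }r^{\,i+j+m}\text{ in }[x,y].$$
Two monic elements of $C$ of equal degree differ by zero or by an element of smaller degree. So, by the choice of $m$, the map $B\colon S\times S\to k$ is well defined and not identically zero.

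Clearly $B(i,i)=0$ and $B(i,j)=-B(j,i)$. The identity $[xx',y]=x[x',y]+[x,y]x'$ gives
$$B(i+i',j)=B(i,j)+B(i',j).$$
Hence $B$ extends to an alternating biadditive form on the group $S-S\subseteq\mathbb Z$. But an alternating biadditive form on a cyclic group is zero, a contradiction.

### Step 3. A common left factor

Let $K\supseteq k$ be a separate copy of the field of fractions of $C$, and put $R=KF=K\otimes_k kF$. Each $v\in C$ gives two elements of $R$: the element $v\in kF$ itself and its central copy $\tilde v\in K$. The differences $p_v=v-\tilde v$ commute with one another. As in [6, Section 3], consider the right ideal
$$J=\sum_{v\in C}p_vR .$$
It is nonzero because $p_u\neq0$.

*The ideal $J$ is proper.* It is spanned by the elements $\alpha\otimes vx-\alpha\tilde v\otimes x$ with $\alpha\in K$, $v\in C$ and $x\in kF$. So $R/J=K\otimes_C kF$. This is the localization of the nonzero torsion-free $C$-module $kF$ at $C\setminus\{0\}$, and is therefore nonzero.

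*The ideal $J$ is principal.* Let $\varepsilon\colon R\to K$ be the augmentation, which sums the coefficients, and use it to regard $K$ as an $R$-module. By (B), $J$ has a basis, whose cardinality is $\dim_K(J\otimes_RK)$. The space $J\otimes_RK$ is spanned by the elements $p_v\otimes1$, and $p_vp_u=p_up_v$ gives
$$\varepsilon(p_u)\,(p_v\otimes1)=\varepsilon(p_v)\,(p_u\otimes1).$$
Here $\varepsilon(p_u)=\varepsilon(u)-\tilde u\ne0$, since $\tilde u\notin k$. So the dimension is at most $1$.

Thus $J=aR$ for some $a\neq0$. Since $J\neq R$, no generator of $J$ lies in $K$.

### Step 4. Applying the Lemma

Since $u$ commutes with every $p_v$, we have $uJ\subseteq J$. So $ua\in aR$ for every generator $a$ of $J$. Also, $\tilde v$ is transcendental over $k$ for each $v\in C\setminus k$, because $v$ is.

Apply the Lemma to $u-\tilde u\in aR$, and replace $a$ by the resulting generator $ag$. Now $a$ commutes with $u$. Since $R$ is a domain, whenever $ax$ commutes with $u$, so does $x$.

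For $v\in C\setminus k$, write $v-\tilde v=ab_v$. Then $b_v$ commutes with $u$. By the Lemma again, $ah$ commutes with $u$ for some $h\in\operatorname{supp}b_v$. Then $h$ commutes with $u$, so $h=1$ by (2). In summary,
$$v-\tilde v=ab_v,\qquad [a,u]=[b_v,u]=0,\qquad 1\in\operatorname{supp}b_v.\tag{3}$$

### Step 5. Induction on leading words

Statement (3) does not involve the order, and (1) holds for every order. Since $a\notin K$, we may now choose the order so that $\ell(a)>1$.

For $v\in C\setminus k$, (3) gives $\ell(b_v)\ge1$, so $\ell(v-\tilde v)=\ell(a)\ell(b_v)>1$. The elements $v$ and $v-\tilde v$ differ only in the coefficient of $1$. Hence
$$\ell(v)=\ell(a)\ell(b_v)>\ell(b_v)\ge1.\tag{4}$$
By (1), the leading words of nonzero elements of $C$ therefore lie in the well-ordered set $\{1,r,r^2,\dots\}$.

If $0\ne x\in R$ commutes with $u$, then some element of $C$ has leading word $\ell(x)$. To see this, write $x=\sum\alpha_ix_i$, with $x_i\in kF$ and with the $\alpha_i\in K$ linearly independent over $k$. Each $x_i$ lies in $C$, and $\operatorname{supp}x=\bigcup_i\operatorname{supp}x_i$.

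In particular, we can choose $z\in C$ with $\ell(z)=\ell(a)$. It is not a scalar, so it is transcendental over $k$.

We show by induction on $\ell(v)$ that every nonzero $v\in C$ lies in $k[z]$. This is clear for $v\in k$. Otherwise choose $w\in C$ with $\ell(w)=\ell(b_v)$. By (4),
$$\ell(w)<\ell(v)=\ell(zw).$$
So for a suitable $\lambda\in k$, the element $v-\lambda zw\in C$ is zero or has leading word smaller than $\ell(v)$. By induction, both $w$ and $v-\lambda zw$ lie in $k[z]$. Hence $v\in k[z]$, and $C=k[z]$. ∎

**Remark (Bergman's theorem).** Let $M\subset F$ be the free monoid on a basis of $F$, and let $C$ be the centralizer in $kM$ of some $u\in kM\setminus k$. It is commutative by Steps 1 and 2. Right ideals of $KM$ are also free [4], so Steps 3–5 apply with $kM$ and $KM$ in place of $kF$ and $KF$. Condition (2) is not needed: the element $g$ supplied by the Lemma satisfies $g,g^{-1}\in M$, so $g=1$. This gives $C=k[z]$ without infinite words or Lüroth's theorem.

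## Appendix. Proof of (B)

For completeness, here is a version of Lewin's Schreier argument [4].

Let $X$ be a basis of $F$, and let $J$ be a proper right ideal of $R=KF$. By Zorn's lemma, choose a maximal set $T\ni1$ of reduced words that is closed under prefixes and linearly independent modulo $J$. Write $KT$ for its linear span. For $s\in T$ and $x\in X^{\pm1}$, the set $T\cup\{sx\}$ is closed under prefixes, so maximality gives $sx\in KT+J$. Hence $R=KT\oplus J$. Let $\pi\colon R\to KT$ be the projection.

Let $P$ be the free right $R$-module on symbols $\langle s,x\rangle$ with $s\in T$, $x\in X$ and $sx\notin T$. Put $\langle s,x\rangle=0$ when $sx\in T$, and extend this notation $K$-linearly in $s$. Let each $x\in X$ act on $N=KT\oplus P$ by
$$(y,p)x=\bigl(\pi(yx),\ \langle y,x\rangle+px\bigr).$$
This map is block triangular, and its diagonal blocks are the actions of $x$ on $R/J$ and on $P$. It is therefore invertible. Since $F$ is free, $N$ becomes a right $R$-module.

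Define $\varphi\colon N\to R$ to be the inclusion on $KT$ and the $R$-linear map $\langle s,x\rangle\mapsto sx-\pi(sx)$ on $P$. The displayed formula shows that $\varphi$ is $R$-linear.

If $s,sx\in T$, then $(s,0)x=(sx,0)$. Induction on length gives $(1,0)s=(s,0)$ for all $s\in T$. Thus the submodule generated by $(1,0)$ contains $KT\oplus0$, hence every $(0,\langle s,x\rangle)$, and so equals $N$. Since $\varphi(1,0)=1$, the map $\varphi$ is an isomorphism. Finally, $\varphi(P)\subseteq J$ and $R=KT\oplus J$ force $\varphi(P)=J$. So $J\cong P$ is free. ∎
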